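# Self-Consistency and Vacuum Behaviour of Orbital Dependent Exchange Potentials for Polymers

Claude

*Autonomous unpublished manuscript*

## Abstract

Slater's exchange potential and its step-corrected form (SSP) were applied to polymers as potentials with the correct $-1/r$ tail. We analyse both for an all-electron chain in the complete basis limit. Their self-consistent equations are shown to have a solution for every neutral chain. For Slater's potential the same holds for every neutral or positive molecule, with fractional occupation allowed at the Fermi level. For insulating chains the two potentials then behave differently. Slater's potential tends to $-1/r$ in density-weighted mean, with no assumption on the form of the orbital tails. The SSP potential does not have this tail in any direction if the hole mass is finite. When the valence band maximum is at the zone centre and the exterior Kohn–Sham potential is axially symmetric, its tail is a repulsive $r^{-1/2}$ term, whose coefficient we give. A capped step potential is proposed for which both self-consistency and the Coulomb tail are proved.

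## 1. Introduction

Kohn–Sham theory can treat exchange exactly through the optimized effective potential (OEP) [1]. The OEP integral equation is hard to solve, so explicit expressions in the occupied orbitals are often used instead. The best known are due to Slater [2], to Krieger, Li and Iafrate (KLI) [3], and to Gritsenko *et al.* [4]. One of their main attractions is the $-1/r$ tail that they have in atoms.

Süle, Kurth and Van Doren [5] carried Slater's potential and that of Ref. [4], which they call SSP, over to polymers. Their results for polyethylene depend strongly on the basis, and new virtual bands appear as it is enlarged. Exact exchange calculations for chains followed [6], and the step term became widely used for band gaps [7].

Two questions underlie such calculations. The first is whether the equations have a solution, since no energy functional is known from which they derive. Cancès *et al.* [8] proved this for Slater's potential by a fixed point method, but only for one nucleus and radial orbitals. For chains, Cao [9] treated the variational model without exchange.

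The second question is whether the tail survives when the exchange hole can spread along an infinite system. Slater's tail is proved for finite systems in Ref. [8]. The exact exchange tail has been derived for jellium slabs and low-dimensional electron gases [10]. Engel [11] treated periodic slabs, starting from the asymptotic form of the orbitals, and found that KLI alters the coefficient of the Coulomb tail.

In this paper we answer both questions for the potentials of Ref. [5]. Section 3 proves existence. Section 4 bounds the length of the exchange hole, and Section 5 derives the tails. The defect found for SSP is larger than the one known for KLI, because it changes the power law and the sign. All results are analytical.

## 2. Basic formalism

We use atomic units and cylindrical coordinates $x=(r,\theta,z)$. The chain has period $a$, which covers helices of rational twist. The cell $\Gamma=\mathbb R^2\times[0,a)$ contains point nuclei $Z_s$ at $R_s$, of total charge $Z$. Each orbital holds $g=1$ or $2$ electrons, and $N=Z/g$. The letters $c,C$ denote positive constants that may change from line to line.

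Let $\gamma$ be the periodic density matrix of one spin and $\rho(x)=\gamma(x,x)$. The equations are

$$h=-\tfrac12\nabla^2+V,\qquad V=V_{es}+v_x,\tag{1}$$

$$\mathbf 1(h<\epsilon_F)\le\gamma\le\mathbf 1(h\le\epsilon_F),\qquad\int_\Gamma\rho=N,\tag{2}$$

where $V_{es}$ is the electrostatic potential and $\epsilon_F$ is the top of the occupied spectrum. Slater's potential and the step term are

$$v_S(x)=-\int_{\mathbb R^3}\frac{|\gamma(x,x')|^2}{\rho(x)|x-x'|}\,dx',\qquad 
v_R(x)=K\,\frac{[\gamma(\epsilon_F-h)_+^{1/2}](x,x)}{\rho(x)},\tag{3}$$

with $K=8\sqrt2/(3\pi^2)$. Writing $k_F=(6\pi^2\rho)^{1/3}$, we consider

$$v_x^{\rm Slater}=v_S,\qquad v_x^{\rm SSP}=v_S+v_R,\qquad v_x^{\rm CSP}=v_S+\min(v_R,k_F).\tag{4}$$

The last is the capped step potential (CSP) proposed here. Changing a model potential only at low density is familiar from asymptotic corrections [12]. Like SSP, CSP obeys exchange scaling and is unaffected by a constant shift of $V$. In the homogeneous gas $v_R=k_F/2\pi$, so the cap is inactive and CSP is exact.

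Put $\langle x\rangle=(1+r^2)^{1/2}$. The periodic Coulomb kernel has the form $\mathcal G=-\frac2a\log\langle x\rangle+\mathcal G_0$, where $\mathcal G_0\in L^2(\Gamma)$ is bounded below and is $O(r^{-2})$ at infinity. Define

$$U_n(x)=-\sum_sZ_s\,\mathcal G(x-R_s)-\frac{2Z}a\log\langle x\rangle,$$

$$U_\rho(x)=U_n(x)+g\int_\Gamma\Big[\mathcal G_0(x-x')+\frac2a\mathcal L(x,x')\Big]\rho(x')\,dx',\qquad
\mathcal L=\log\frac{\langle x\rangle\langle x'\rangle}{\langle x-x'\rangle}.\tag{5}$$

The function $U_n$ has Coulomb singularities at the nuclei and is $O(1/r)$ at infinity. The triangle inequality gives

$$\log\min(\langle x\rangle,\langle x'\rangle)-\log2\le\mathcal L\le2\log\langle x\rangle+\log2.\tag{6}$$

By neutrality, $V_{es}=U_\rho-\frac{2g}a\int_\Gamma\rho\log\langle x\rangle$ whenever this moment is finite. We may therefore construct solutions with $U_\rho$ in place of $V_{es}$.

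## 3. The self-consistent solution of the orbital dependent equations

**Theorem 1.** *For every neutral chain and each potential in Eq. (4), Eqs. (1)–(3) have a solution with $\rho$ and $v_x$ bounded and $\int_\Gamma\rho\log\langle x\rangle<\infty$. For Slater's potential and CSP, a solution also exists for every molecule with $gN\le Z$.*

We first confine the electrons and smooth the occupations. Let

$$\mathcal K=\Big\{(\rho,v):\ 0\le\rho\le M,\ \int_\Gamma\rho=N,\ |v|\le v_0\Big\},$$

a closed convex subset of $L^1(\Gamma)\times L^1(\Gamma,e^{-r}dx)$. For $0<\delta\le1$ set

$$h=-\tfrac12\nabla^2+U_\rho+v+\delta r^2,\qquad\tilde\gamma=n_\delta(\mu-h),\qquad n_\delta(t)=\min(1,t_+/\delta).$$

Here $\mu$ is the smallest number for which the density $\tilde\rho$ of $\tilde\gamma$ has integral $N$. Let $\tilde v$ be given by Eqs. (3) and (4) with $\tilde\gamma,\mu$ in place of $\gamma,\epsilon_F$. This defines $T_\delta(\rho,v)=(\tilde\rho,\tilde v)$.

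The constants in the next three estimates do not depend on $M$, $v_0$ or $\delta$.

* By Eq. (6), $U_\rho\ge U_n-C$, so $h\ge-C-v_0$. Any $\lceil N\rceil$ fixed smooth orthonormal functions of compact support inside $\Gamma$ are trial functions at every wave number. The upper bound in Eq. (6) then gives $\mu\le C+v_0$.
* The heat kernel bound for Coulomb potentials [13] gives $\tilde\rho(x)\le e^{t(\mu-h)}(x,x)\le Ct^{-3/2}e^{t(C+2v_0)}$ for $t\le1$. Taking $t=1/(1+v_0)$ yields $\tilde\rho\le C(1+v_0)^{3/2}$. We choose this number as $M$.
* The hole $|\tilde\gamma(x,\cdot)|^2/\tilde\rho(x)$ is at most $M$ and has integral at most one, so $|v_S|\le CM^{1/3}$. Also $0\le v_R\le K(C+2v_0)^{1/2}$.

Hence $|\tilde v|\le C(1+v_0)^{1/2}$. We fix $v_0$ so large that $T_\delta\mathcal K\subset\mathcal K$ for all $\delta$.

**Lemma 1.** *Let $(\rho_j,v_j)\in\mathcal K$ and $\delta_j\to\delta\in[0,1]$. Along a subsequence, $h_j\to h$ in the strong resolvent sense, $\mu_j\to\mu$, and $\tilde\gamma_j(x,x')\to\gamma(x,x')$ locally uniformly. For $\delta>0$, $\gamma=n_\delta(\mu-h)$. For $\delta=0$, $\mathbf 1(h<\mu)\le\gamma\le\mathbf 1(h\le\mu)$.*

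*Suppose also that $\int_\Gamma\gamma(x,x)\,dx=N$. Then $\mu$ is the smallest admissible level if $\delta>0$, and the top of the occupied spectrum if $\delta=0$. Moreover $\tilde\rho_j$ converges in $L^1$, and $\tilde v_j$ converges almost everywhere to the potential built from $\gamma,h,\mu$.*

*Proof.* Apart from $U_n$, the potentials are uniformly bounded below and locally uniformly bounded. Take a local weak-$*$ limit, which defines $h$. The functions $(h_j-i)^{-1}f$ are bounded in $H^1$, hence compact in $L^2_{loc}$. Their limit points solve $(h-i)u=f$. Since $h$ is essentially self-adjoint on $C_c^\infty$, the resolvents converge weakly, and therefore strongly.

Bounding $n_{\delta_j}$ between continuous functions identifies any weak limit $\gamma$ of $\tilde\gamma_j$ as stated. Likewise $\tilde\gamma_j(\mu_j-h_j)_+^{1/2}\to\gamma(\mu-h)_+^{1/2}$. The kernels of these operators, and of $h_j$ times them, are uniformly bounded by the heat kernel estimate. Local elliptic regularity makes the former equicontinuous, so they converge locally uniformly.

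Assume now that no charge is lost. If the claim on $\mu$ failed, $h$ would have a gap $(E,\mu)$ with exactly $N$ bands below it and $E+\delta<\mu$. Use compactly supported trial functions on finitely many intervals of wave numbers. The min-max principle puts the lowest $N$ bands of $h_j$ below $E+o(1)$. Then $\mu_j\le E+\delta_j+o(1)$, a contradiction.

The densities converge in $L^1$ by Scheffé's lemma. The limit is positive almost everywhere, by unique continuation for its Bloch eigenfunctions. The region $|x-x'|>L$ contributes at most $1/L$ to $|v_S|$, so convergence of the kernels gives that of $\tilde v_j$. ∎

*Proof of Theorem 1.* Fix $\delta$. The energy bounds give $\delta\int_\Gamma r^2\tilde\rho\le C$, so no charge is lost in Lemma 1. Also, $\rho_j\to\rho$ in $\mathcal K$ implies $U_{\rho_j}\to U_\rho$ pointwise. Thus $T_\delta$ is continuous with relatively compact image. Schauder's theorem gives a fixed point $(\rho_\delta,v_\delta)$. Call its total potential $V_\delta$.

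We must show that no charge escapes as $\delta\to0$. Put $\chi=(\langle x\rangle-R)_+$. Multiplying the equation of each occupied Bloch function $u$ by $\chi^2\bar u$ and summing gives

$$\int_\Gamma(V_\delta-\mu)\chi^2\rho_\delta\le\tfrac12\int_\Gamma|\nabla\chi|^2\rho_\delta\le N/2.\tag{7}$$

Let $I(R)=\int_\Gamma\rho_\delta\log\min(\langle x\rangle,R)$, and fix $R_0>1$ beyond the nuclei. By Eq. (6),

$$V_\delta(x)-\mu\ge\frac{2g}aI(R)-C\qquad\text{for }\langle x\rangle\ge R\ge R_0.$$

Choose $I_0\ge N\log R_0$, independent of $\delta$, so that the right side is at least one when $I(R)=I_0$. If $I$ never reaches $I_0$, the logarithmic moment is at most $I_0$. Otherwise take $R\ge R_0$ with $I(R)=I_0$. Equation (7) gives $\int\chi^2\rho_\delta\le N/2$, and $\log\langle x\rangle\le\log\min(\langle x\rangle,R)+\chi$. In both cases

$$\int_\Gamma\rho_\delta\log\langle x\rangle\le I_0+N.$$

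No charge is lost, and Lemma 1 with $\delta_j\to0$ gives the solution.

For a molecule, take $\Gamma=\mathbb R^3$, $r=|x|$ and $U_\rho=U_n+g\rho*|x|^{-1}$, with $U_n$ the nuclear potential. Only the last step changes. Suppose the limit density $\rho$ has integral $N'<N$. As in Ref. [14], use a normalized radial trial function scaled to the shell $R<r<2R$. By Newton's theorem and $v_x\le k_F$, its limiting energy is at most

$$\frac C{R^2}-\frac{c(Z-gN')}R+\frac C{R^3}\int_{R<r<2R}\rho^{1/3}.$$

The last term is $o(1/R)$ by Hölder's inequality. Taking $\lceil N\rceil$ disjoint large shells shows that $\lim\mu_j<0$. The hole is bounded by $\rho_\delta$, so $V_\delta\ge U_n$. Equation (7) with a fixed large $R$ now bounds $\int\chi^2\rho_\delta$ along the sequence, which contradicts $N'<N$. ∎

## 4. Analytical details

### 4.1 Insulating states

We call a state *insulating* if $V-U_n$ is bounded and periodic, and $\gamma=\mathbf 1(h\le\epsilon_F)$ consists of $N$ bands with a gap above them. Self-consistency is not required in this section.

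Let $h(k)=\frac12(-i\nabla+ke_z)^2+V$ act on periodic functions. By Rellich's theorem [15], its occupied eigenvalues $\epsilon_n(k)$ and eigenfunctions $\phi_n(k)\in H^2\subset L^\infty$ can be chosen holomorphic and bounded on a rectangle

$$\Omega=\{|{\rm Re}\,k|<2\pi/a,\ |{\rm Im}\,k|<t_0\},$$

and orthonormal for real $k$. By the Combes–Thomas estimate [16], $|\phi_n(k,x)|\le Ce^{-cr}$ for real $k$, and $\|e^{cr}\gamma\|<\infty$. Shifting the contour in the Bloch integral for $\gamma$ and using Parseval's identity gives, for $|t|<t_0$,

$$\int_{\mathbb R^3}|\gamma(x,x')|^2e^{2t(z-z')}dx'\le C\sum_n\int_{-\pi/a}^{\pi/a}|\phi_n(k+it,x)|^2\,dk.\tag{8}$$

The *hole mass is finite* if $\epsilon_n''(k)\ne0$ wherever $\epsilon_n(k)=\epsilon_F$. The density-weighted mean outside a cylinder is written

$$[F]_R=\frac1{m(R)}\int_{\Gamma,\,r>R}F\rho,\qquad m(R)=\int_{\Gamma,\,r>R}\rho.$$

### 4.2 An uncertainty relation for the hole

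The Fermi orbital [17] $f_x=\gamma(\cdot,x)/\sqrt{\rho(x)}$ is a normalized occupied function, and $|f_x|^2\le\rho$ is the exchange hole. In terms of it, $v_R(x)=K\langle f_x|(\epsilon_F-h)_+^{1/2}|f_x\rangle$. Let

$$p_\eta(x)=\int_{|z'-z|\le\eta r}|f_x(x')|^2dx'.$$

**Lemma 2.** *For an insulating state and fixed $\eta>0$, uniformly as $r\to\infty$,*

$$\frac{p_\eta}{\sqrt{1+\eta^2}}-o(1)\le-rv_S\le p_\eta+\frac{1-p_\eta}{\sqrt{1+\eta^2}}+o(1).\tag{9}$$

*If the hole mass is finite, there is $c_0>0$, independent of $x$ and $\eta$, with*

$$v_R\ge\frac{c_0\,p_\eta^2}{\eta r+a}.\tag{10}$$

*Proof.* The part of the hole with $r'>\sqrt r$ has bounded density and charge $O(e^{-c\sqrt r})$, so its potential is $o(1/r)$. On the rest, $|x-x'|^2=r^2(1+o(1))+(z-z')^2$. This proves Eq. (9).

Let $S$ be the finite set of wave numbers, modulo $2\pi/a$, at which a band reaches $\epsilon_F$. Then $(\epsilon_F-\epsilon_n(k))^{1/2}\ge c\,{\rm dist}(k,S)$. Let $\Pi_s$ project on ${\rm dist}(k,S)<s$. By the Cauchy–Schwarz inequality in $k$, $\Pi_sf_x$ has squared norm at most $Cs$ in each cell. Hence

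$$\sqrt{p_\eta}\le\sqrt{C_1s(\eta r+a)}+\|(1-\Pi_s)f_x\|.$$

For $s=p_\eta/[4C_1(\eta r+a)]$ this gives $\|(1-\Pi_s)f_x\|^2\ge p_\eta/4$. Therefore $v_R\ge Kcs\,p_\eta/4$. ∎

A full Coulomb tail in $v_S$ thus needs a short hole, and a short hole makes $v_R$ large.

### 4.3 Decay rates of the Bloch functions

Assume for the rest of this section that $V=O(1/r)$. Then $[0,\infty)$ lies in the spectrum of $h$, so the gap forces $\epsilon_F<0$. For $G\in(2\pi/a)\mathbb Z$ put

$$\kappa_{nG}(k)=\big[(k+G)^2-2\epsilon_n(k)\big]^{1/2}.$$

After reducing $t_0$, we have ${\rm Re}\,\kappa_{nG}^2\ge c(1+G^2)$ on $\Omega$.

The next lemma is an analogue, at complex $k$, of the Froese–Herbst theorem on decay rates. Its proof uses the logarithmic convexity method of Agmon and Nirenberg [18].

**Lemma 3.** *For each $k\in\Omega$, the limit $\beta_n(k)=-\lim_{R\to\infty}R^{-1}\log\|\mathbf 1_{r>R}\,\phi_n(k)\|$ exists and equals ${\rm Re}\,\kappa_{nG}(k)$ for some $G$.*

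*Proof.* Regard $\psi(r)=\sqrt r\,\phi_n(k)$ as a vector in $L^2(d\theta\,dz)$. It satisfies $\psi''=(B^2+q)\psi$ with $q=2V-1/(4r^2)$. The operator $B$ is diagonal in the basis $e^{im\theta+iGz}$, with entries $(\kappa_{nG}^2+m^2/r^2)^{1/2}$. For $b={\rm Re}\,B$ we have

$$b\ge\frac{|B|}{\sqrt2}\ge b_0>0,\qquad\Big|\frac{B'}B\Big|\le\frac1r,\qquad b'=-\frac{m^2b}{r^3|B|^2}\in\Big[-\frac br,0\Big].$$

The vector $Y=(Y_+,Y_-)$, with $Y_\pm=B\psi\pm\psi'$, therefore obeys

$$Y'={\rm diag}(B,-B)\,Y+e,\qquad\|e\|\le C\|Y\|/r.$$

Where $Y\ne0$, define

$$A={\rm diag}(-b,b),\qquad\Lambda=\frac{\langle Y,AY\rangle}{\|Y\|^2},\qquad\sigma=\frac{\|(A-\Lambda)Y\|}{\|Y\|}.$$

Since $\phi_n\in H^2$ we may differentiate. The imaginary part of $B$ commutes with $A$ and drops out, leaving

$$(\log\|Y\|)'=-\Lambda+O(1/r),\qquad\Lambda'\le-2\sigma^2+\frac{C\sigma}r+\frac{\langle Y,A'Y\rangle}{\|Y\|^2}.$$

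If $\Lambda\ge-b_0/2$, then $\|bY_+\|\le2\sigma\|Y\|$, and $Y_+$ contributes at most $2\sigma/r$ to the last term. In that case

$$\Lambda'\le-\sigma^2-J+\frac C{r^2},\qquad J=\frac{\langle Y_-,|b'|Y_-\rangle}{\|Y\|^2}\ge0.\tag{11}$$

In particular $\Lambda$ is bounded above, so $Y$ cannot reach zero at finite $r$. It does not vanish identically at large $r$, by unique continuation.

If $\Lambda\le-b_0/2$ at some large radius, Eq. (11) keeps $\Lambda\le-b_0/4$ from there on. Then $Y$ grows exponentially, which contradicts $\phi_n\in H^1$. So Eq. (11) holds for all large $r$. It follows that $\Lambda$ has a finite limit $\beta$, and that $\sigma^2$ and $J$ are integrable. Square integrability of $Y$ gives $\beta\ge0$.

Suppose $d=\min(b_0,\min_G|\beta-{\rm Re}\,\kappa_{nG}|)>0$. A component with $|A-\beta|\le d/2$ belongs to $Y_-$, has bounded $|B|$, and satisfies $m^2/r^2=|B-\kappa_{nG}||B+\kappa_{nG}|\ge db_0$. It therefore has $|b'|\ge c/r$. The other components carry relative weight at most $C\sigma^2$, by Chebyshev's inequality. So $J\ge c(1-C\sigma^2)/r$, which is not integrable. Hence $\beta={\rm Re}\,\kappa_{nG}$ for some $G$.

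Finally, $\|\psi\|\le C\|Y\|$, and Caccioppoli's inequality gives $\int_R^\infty\|Y\|^2dr\le C\|\mathbf 1_{r>R-1}\phi_n\|^2$. Thus $\phi_n$ has the same rate as $Y$. ∎

### 4.4 The length of the hole

**Lemma 4.** *For an insulating state with $V=O(1/r)$ and every $\eta>0$, $[1-p_\eta]_R\to0$ exponentially.*

*Proof.* Let $\beta_*$ be the essential infimum of $\min_n\beta_n(k)$ over real $k$. Lemma 3 and Fatou's lemma give

$$m(R)\ge e^{-2\beta_*R-o(R)}.\tag{12}$$

We need a matching upper bound at complex $k$, without knowing which $G$ occurs in Lemma 3. The functions $u_R(k)=R^{-1}\log\|\mathbf 1_{r>R}\phi_n(k)\|$ are subharmonic, uniformly bounded above, and converge pointwise to $u=-\beta_n$. Two standard facts apply [19]. First, the upper semicontinuous regularization $u^*\ge u$ is subharmonic and equals $u$ outside a polar set; such a set has zero area and zero length. Second, an upper bound for $u$ on an open set holds for $u_R$ up to $o(1)$, uniformly on compact subsets (Hartogs' lemma).

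Fix $n$, a real $k_0$ in the zone, and a small $\tau>0$. The number of $G$ with $\kappa_{nG}(k_0)\le\beta_*+1$ is bounded independently of $k_0$. We can therefore choose $\alpha\in(\beta_*-\tau,\beta_*)$ at distance at least $2c_1\tau$ from all $\kappa_{nG}(k_0)$. Since $\kappa_{nG}$ is real on the real axis, ${\rm Re}\,\kappa_{nG}(k+it)=\kappa_{nG}(k)+O(t^2)$. By Lemma 3, $u$ then omits the interval $(-\alpha-c_1\tau,-\alpha+c_1\tau)$ on the rectangle

$$Q=\{|{\rm Re}\,k-k_0|<c_2\tau,\ |{\rm Im}\,k|<2c_2\sqrt\tau\}.$$

Here $c_1$ and $c_2$ do not depend on $\tau$ or $k_0$.

A subharmonic function that is not identically $-\infty$ lies in $W^{1,1}_{loc}$. A function of this class that omits an interval almost everywhere on a connected open set stays on one side of it. At almost every real point, $u^*\le-\beta_*<-\alpha$. By upper semicontinuity, $u^*<-\alpha$ on an open subset of $Q$. Hence $u^*\le-\alpha$ almost everywhere in $Q$, and everywhere by the sub-mean-value inequality.

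Hartogs' lemma and a finite cover of the zone now give

$$\|\mathbf 1_{r>R}\,\phi_n(k\pm it)\|\le e^{-(\beta_*-\tau)R},\qquad t=c_2\sqrt\tau,$$

for all $n$, all real $k$ in the zone, and large $R$. With Eqs. (8) and (12),

$$[1-p_\eta]_R\le C\exp\big[-2R\,(c_2\eta\sqrt\tau-\tau-o(1))\big].$$

The exponent is negative when $\tau$ is small. ∎

## 5. Results and discussion

In an insulating self-consistent solution $\rho$ decays exponentially. Hence $V_{es}=O(1/r)$, and $v_S=O(1/r)$ by Eq. (9). For Slater's potential and CSP, the hypothesis $V=O(1/r)$ is therefore automatic.

**Theorem 2.** *Every insulating self-consistent solution with Slater's potential or CSP satisfies*

$$\big[\,|1+rv_x|\,\big]_R\to0,\qquad-\frac{1+o(1)}r\le v_x(x)\le-\frac cr\quad\text{for large }r.$$

*At $k=0$ there are infinitely many empty levels in $(\epsilon_F,0)$. In particular, the Kohn–Sham gap is smaller than $|\epsilon_F|$.*

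*Proof.* The capped term is exponentially small. The limit and the lower bound follow from Eq. (9) and Lemma 4, on letting $R\to\infty$ and then $\eta\to0$.

The lowest eigenfunction $\phi_1(0)$ is positive, and Harnack's inequality gives $\phi_1(0,x)\ge e^{-Cr}$ for large $r$. Since $\phi_1(k,x)$ is Lipschitz in $k$ uniformly in $x$, we get $\rho(x)\ge c\,\phi_1(0,x)^3$. Equation (8) then shows that $p_\eta(x)\ge1/2$ at all large $r$, if $\eta$ is a large enough constant. Equation (9) gives the upper bound.

By Gauss's law, the average of $V_{es}$ over a cylinder is exponentially small. A trial function depending only on $r$ and scaled to $R<r<2R$ thus has energy at most $C/R^2-c/R<0$. There are infinitely many with disjoint supports, and the essential spectrum of $h(0)$ is $[0,\infty)$. ∎

**Theorem 3.** *Consider an insulating state with finite hole mass.*

*(a) There is $\lambda<1$ such that $v_x^{\rm SSP}(x)\ge-\lambda/r$ at all points with $r$ large.*

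*(b) If $V=O(1/r)$, then $[\,r\,v_x^{\rm SSP}]_R\to+\infty$.*

*(c) If the state is a self-consistent SSP solution, then $r\,v_x^{\rm SSP}$ is unbounded above.*

*Proof.* By Lemma 2,

$$r\,v_x^{\rm SSP}\ge\frac{c_0p_\eta^2}\eta-p_\eta-\frac{1-p_\eta}{\sqrt{1+\eta^2}}-o(1).$$

Take $\eta=c_0/4$. Where $p_\eta\ge1/2$, the right side is at least $-o(1)$. Elsewhere it is at least $-\frac12[1+(1+\eta^2)^{-1/2}]-o(1)$. This proves (a).

Under the hypothesis of (b), Lemma 4 gives $\liminf[\,r\,v_x^{\rm SSP}]_R\ge c_0/\eta-1$ for every $\eta>0$. If (c) failed, (a) would give $v_x^{\rm SSP}=O(1/r)$. Then $V=O(1/r)$, contradicting (b). ∎

The proof works for every $K>0$. Exchange scaling forces a weight that depends only on $\epsilon_F-\epsilon$ to be a multiple of its square root [4]. No other positive weight of this kind can therefore restore the tail.

The leading term can be found exactly when the exterior potential is axially symmetric. We make three assumptions.

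1. $V=V_0(r)$ for $r\ge R_0$, with $V_0\to0$ at any rate.
2. The minimum $\kappa_0^2$ of $k^2-2\epsilon_n(k)$ over the zone and the occupied bands is attained only at $k=0$, by one band. For that band $\epsilon(k)=\epsilon_0-\nu k^2/2+O(k^3)$ with $\nu>-1$.
3. The $z$-average of its function $\phi(k)$ on $r=R_0$ vanishes at $k=0$ to finite order $\ell\ge0$.

A nondegenerate valence band maximum at $k=0$ satisfies the second assumption, with hole mass $m^*=1/\nu$.

**Theorem 4.** *For an insulating state satisfying these assumptions, let $\Delta=\epsilon_F-\epsilon_0$. If $\Delta=0$ and $\nu>0$,*

$$\big[\sqrt r\,v_x^{\rm SSP}\big]_R\to K\,\frac{\Gamma(\ell+1)}{\Gamma(\ell+\frac12)}\sqrt{\frac{\kappa_0}{2(1+m^*)}},\tag{13}$$

*where $\Gamma(\cdot)$ is Euler's function. If $\Delta>0$,*

$$\big[\,r\,(v_R-K\sqrt\Delta)\big]_R\to\frac{K\nu\kappa_0(2\ell+1)}{8(1+\nu)\sqrt\Delta}.\tag{14}$$

*Proof.* For $E\ge\kappa_0^2$, let $F_m(E,r)$ be the decaying solution of

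$$F''=PF,\qquad P=E+2V_0+(m^2-\tfrac14)/r^2,\qquad F(R_0)=1.$$

We take $R_0$, here and in the third assumption, so large that $P\ge\kappa_0^2/2$. Separation of variables shows that a Bloch state has weight $\sum_{G,m}|c_{Gm}(k)|^2F_m(\kappa_{nG}^2,r)^2$ on the cylinder of radius $r$. The coefficients are analytic in $k$ and square summable.

The function $w=-F'/F$ solves $w'=w^2-P$. It is at least $\kappa_0/\sqrt2$ and tends to $\sqrt E$. For two choices of $P$,

$$w_1(r)-w_2(r)=\int_r^\infty(P_1-P_2)(s)\,e^{-\int_r^s(w_1+w_2)}\,ds.$$

This identity has three consequences.

* Terms with $E\ge\kappa_0^2+c$ are exponentially small relative to $F_0(\kappa_0^2,r)^2$. Only $G=0$ and small $k$ in the distinguished band remain.
* $F_m/F_0\le1$. For each $m$ this ratio has a positive limit, uniformly in $E$, because $0\le w_m-w_0\le Cm^2/r^2$.
* At $k=q/\sqrt r$, the ratio $F_0(k^2-2\epsilon(k),r)^2/F_0(\kappa_0^2,r)^2$ tends to $e^{-(1+\nu)q^2/\kappa_0}$. For small $k$ it is bounded by $e^{-cq^2}$.

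By dominated convergence, the distribution of $q$ on the cylinder converges, with all its moments, to the density proportional to $q^{2\ell}e^{-(1+\nu)q^2/\kappa_0}$. For this density,

$$\overline{|q|}=\frac{\Gamma(\ell+1)}{\Gamma(\ell+\frac12)}\sqrt{\frac{\kappa_0}{1+\nu}},\qquad\overline{q^2}=\frac{(\ell+\frac12)\kappa_0}{1+\nu}.$$

The density-weighted mean of $v_R$ on the cylinder is the mean of $K[\Delta+\nu k^2/2+O(k^3)]^{1/2}$. Expanding it, and using $v_S=O(1/r)$, gives both limits on cylinders. Averaging over $r>R$ preserves them. ∎

Equation (13) is a repulsive tail that dominates $-1/r$. Equation (14) shows that for $\Delta>0$ the potential tends to a nonzero constant in the mean. If $V_0=O(1/r)$ and $\nu\ne0$, the Coulomb coefficient is wrong even after that constant is subtracted.

For polyethylene, Ref. [5] places the gap at the edge of the helical zone of the CH$_2$ unit. That point folds to $k=0$ in the translational cell, so the band structure is of the type covered by Eq. (13). Reference [5] also reports that new virtual bands fall below zero as the basis grows. For Slater's potential, Theorem 2 shows that this does not stop at any finite basis, because the complete basis limit has infinitely many bound empty levels.

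## 6. Conclusions

The Slater and SSP equations have self-consistent solutions for every neutral chain. For Slater's potential, existence has also been extended from the radial atoms of Ref. [8] to arbitrary neutral and positive molecules, with fractional occupation allowed at the Fermi level.

For insulating chains, Slater's potential keeps its Coulomb tail. SSP loses it whenever the hole mass is finite, because a short exchange hole must contain states below the Fermi level. Capping the step term at the local Fermi wave number restores the tail and preserves existence, scaling and the homogeneous gas limit.

We have not proved that the solution is unique, or that it is insulating for a given polymer. The coefficient $-1$ of the tail is established in density-weighted mean, while pointwise we have two-sided $1/r$ bounds. The exponent in Eq. (13) is proved only for an axially symmetric exterior potential. The numerical accuracy of CSP remains to be tested.
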